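\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\allowdisplaybreaks

\title{Random Access Channel Coding\\ by a Single Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an unknown number of transmitters, all using one codebook of size $M$, share a permutation-invariant channel, and that the receiver may stop them at one of finitely many scheduled times. Yavas, Kostina, and Effros show that on this Random Access Channel (RAC), a rateless code attains the first- and second-order terms that i.i.d.\ random coding attains when the number of transmitters is known. This paper gives a short proof of their theorem at full strength. The proof rests on one observation. An incorrect list that shares $s$ messages with the transmitted list can be treated as independent of the channel output at the cost of a factor $M^s$, and fixing those $s$ messages saves the same factor in the union bound. This covers a false declaration of silence, an early stop, and a wrong decision at the right time in a single step. The moments of mismatched information densities, on which the original proof depends, never appear, and the assumption made there about their variances is removed.
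\end{abstract}

\section{Introduction}
A receiver that serves intermittently active devices must find out both what was sent and how many devices sent it. When the number of transmitters is known, second-order achievability results for the Multiple Access Channel (MAC) are available \cite{huang,jazi,tan,scarlett}. Polyanskiy \cite{poly} proposes a MAC model in which the channel is symmetric, the transmitters share a codebook, and the receiver returns an unordered list of messages.

Yavas, Kostina, and Effros \cite{yke} extend that model to an unknown number $k$ of active transmitters. At each of the times $n_0<n_1<\cdots<n_K$, their receiver either ends the transmission or lets it continue. It ends the transmission at time $n_t$ if it finds $t$ codewords whose information density with the output exceeds a threshold. Their main theorem \cite[Th.~1]{yke} shows that this code serves every $k\le K$ at once, with no loss in the first two terms of the rate.

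The difficulty in the theorem is that the test designed for $t$ transmitters is also applied to outputs produced by $k>t$ transmitters. The test statistic is then mismatched to the channel, and the list under test may contain some of the transmitted codewords. The proof in \cite{yke} studies the distribution of this mismatched statistic, which leads to several auxiliary results and case distinctions.

\subsection{Our Contributions and Related Works}
We prove \cite[Th.~1]{yke} without studying that distribution. The only property of the statistic that we use against incorrect lists is that its exponential has mean at most $1$ when the list is independent of the output. To reach the independent case, we change measure using the information density of the shared codewords under the \emph{true} channel. The resulting estimate, \eqref{eq:key} below, is the same for every decoding time and every overlap, including the test for silence. The Berry-Esseen theorem, Chebyshev's inequality, and the law of large numbers then finish the proof.

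Several ingredients come from earlier work. From \cite{yke} we take the model, the random code, the single-threshold decoder, and the device of excluding an atypical event for the shared codewords before applying the union bound. Lemma~\ref{lem:order} is a rearrangement of \cite[Lemmas~1, 2, and~6]{yke}, which in turn sharpen an inequality of Malyutov and Mateev \cite{malyutov}; we include its proof. Changing measure on the event that a likelihood ratio is bounded is the standard tool of strong converse proofs \cite{wolfowitz,ppv}. Comparing the information density of each subset of codewords with the rate of that subset is familiar from MAC resolvability \cite{steinberg,frey}, and truncated moment arguments are common in the study of planted models, e.g., \cite{mossel}. Our test for silence is the one in the Chernoff-Stein lemma \cite{cover}. What is new here is the use of the true channel's density to bound all false acceptances of the RAC decoder together.

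Later works on the RAC treat Gaussian noise \cite{gaussian}, non-Gaussian additive noise \cite{wang}, LDPC codes \cite{liu}, and multiple decoding times for each $k$ \cite{vlsf}. The decoders in \cite{gaussian,wang,vlsf} and \cite[Sec.~V-A]{yke} avoid the mismatch by estimating $k$ from the output before decoding. That approach does not give \cite[Th.~1]{yke}, whose assumptions allow different values of $k\geq1$ to produce the same output distribution (see Example~\ref{ex:xor}). We know of no earlier proof of the full theorem other than the original one.

\subsection{Paper Organization}
Section~\ref{sec:setup} gives the model and two elementary lemmas, which are proved in the Appendix. Section~\ref{sec:main} states the theorem and the non-asymptotic bound from which it follows. Section~\ref{sec:code} describes the code and proves both. Section~\ref{sec:disc} compares the proof with the original, and Section~\ref{sec:conc} concludes.

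\section{Problem Setup}\label{sec:setup}
We write $[k]=\{1,\dots,k\}$, $[i:j]=\{i,\dots,j\}$, and $x_{\mathcal A}=(x_a\colon a\in\mathcal A)$. A superscript $n$ on a sequence selects its first $n$ time steps. Logarithms are natural. The standard Gaussian density is $\phi$, and $Q(x)=\int_x^\infty\phi(u)\,du$. The model, code definition, and assumptions below are those of \cite[Sec.~II]{yke}.

\subsection{Assumptions on the Channel}
A RAC with $K<\infty$ transmitters is a family of stationary, memoryless channels $P_{Y_k|X_{[k]}}$, $k=0,\dots,K$; channel $k$ operates when $k$ transmitters are active. The input alphabet $\cX$ contains a silence symbol $0$. We regard all outputs as elements of one alphabet $\cY$. Both alphabets may be abstract. The RAC is \emph{permutation-invariant} if
\begin{align}
P_{Y_k|X_{[k]}=x_{[k]}}=P_{Y_k|X_{[k]}=\hat x_{[k]}} \label{eq:perm}
\end{align}
whenever $\hat x_{[k]}$ is a reordering of $x_{[k]}$. It is \emph{reducible} if for all $s<k$ and $x_{[s]}$,
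\begin{align}
P_{Y_s|X_{[s]}=x_{[s]}}=P_{Y_k|X_{[k]}=(x_{[s]},0^{k-s})}. \label{eq:red}
\end{align}

\subsection{Code Definition}
\begin{definition}\label{def:code}
Let $n_0<\cdots<n_K$. An $(M,\{(n_k,\epsilon_k)\}_{k=0}^K)$ code consists of a random variable $U\in\mathcal U$ known to all terminals, an encoder $\sff\colon\mathcal U\times[M]\to\cX^{n_K}$, and decoders
\begin{align*}
\sfg_t\colon\mathcal U\times\cY^{n_t}\to[M]^t\cup\{\sfe\},\quad t=0,\dots,K,
\end{align*}
with the following property for each $k=0,\dots,K$. Let $W_1,\dots,W_k$ be independent, uniform on $[M]$, and independent of $U$, and let transmitter $i\in[k]$ send $\sff(U,W_i)$ over channel $k$. Then with probability at least $1-\epsilon_k$, decoder $\sfg_t$ outputs $\sfe$ for every $t<k$, and $\sfg_k$ outputs $W_{[k]}$ in some order.
\end{definition}

The symbol $\sfe$ means ``continue,'' and the only element of $[M]^0$ is the empty list. One bit of feedback at time $n_t$ tells the transmitters whether $\sfg_t$ output $\sfe$.

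\subsection{Information Density Definitions}
Fix an input distribution $P_X$. Let $X_1,\dots,X_k$ be i.i.d.\ $P_X$, let $Y_k$ be the corresponding output of channel $k$, and let $(X_{[k]}^n,Y_k^n)$ consist of $n$ independent copies of $(X_{[k]},Y_k)$. Throughout,
\begin{align*}
I_k\triangleq I(X_{[k]};Y_k)<\infty,\qquad R_k\triangleq I_k/k .
\end{align*}
For $s\in[k]$, we can therefore define the information density
\begin{align*}
\imath_k(x_{[s]};y)\triangleq\log\frac{dP_{X_{[s]}Y_k}}{d(P_X^s\times P_{Y_k})}(x_{[s]},y)\in[-\infty,\infty).
\end{align*}
For $s=0$ it is $0$, and for sequences it is summed over time. The integral of $\exp\{\imath_k(\cdot\,;y)\}$ against $P_X^k$ equals $1$ outside a $P_{Y_k}$-null set of $y$. We set $\imath_k(x_{[k]};y)=-\infty$ on that null set, so that
\begin{align}
\bbE\big[\exp\{\imath_k(X_{[k]}^n;y^n)\}\big]\le1\quad\text{for \emph{every} } y^n\in\cY^n. \label{eq:mean1}
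\end{align}

Let $p_k$ be the density of $P_{Y_k}$ with respect to $\mu=\sum_{j=0}^KP_{Y_j}$, and let $p_k(y^n)=\prod_{i=1}^np_k(y_i)$. To detect silence we use
\begin{align*}
\Lambda(y^n)\triangleq\frac{p_0(y^n)}{\max_{k\in[K]}p_k(y^n)},
\end{align*}
where $0/0=0$ and $a/0=\infty$ for $a>0$. For every $k\in[K]$,
\begin{align}
\bbE[\Lambda(Y_k^n)]\le\int p_0(y^n)\,d\mu^n=1. \label{eq:mean0}
\end{align}

\subsection{Assumptions on the Input Distribution}
The \emph{friendliness} assumption is that for $1\le s\le k\le K$,
\begin{align}
I(X_{[s]};Y_k|X_{[s+1:k]}=0^{k-s})\ge I(X_{[s]};Y_k|X_{[s+1:k]}). \label{eq:friend}
\end{align}
By \eqref{eq:red}, the left side equals $I_s$. The \emph{interference} assumption is that for $1\le s<t\le k\le K$, the inputs $X_{[s]}$ and $X_{[s+1:t]}$ are conditionally dependent given $Y_k$, that is,
\begin{align}
I(X_{[s]};X_{[s+1:t]}|Y_k)>0. \label{eq:interf}
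\end{align}
Silence is assumed to be detectable, meaning that $P_{Y_k}\ne P_{Y_0}$ for all $k\in[K]$, or equivalently
\begin{align}
D_{\min}\triangleq\min_{k\in[K]}D(P_{Y_0}\|P_{Y_k})>0. \label{eq:detect}
\end{align}
The \emph{moment} assumptions are that for all $k\in[K]$,
\begin{align}
V_k&\triangleq\mathrm{Var}[\imath_k(X_{[k]};Y_k)]>0, \label{eq:var}\\
T_k&\triangleq\bbE\big[|\imath_k(X_{[k]};Y_k)-I_k|^3\big]<\infty. \label{eq:third}
\end{align}
Note that \eqref{eq:var} forces $I_k>0$. A further assumption in \cite{yke}, on the variances of $\imath_t(X_{[s]};Y_k)$ for $s\le t\le k$, is not needed here.

We use two consequences of these assumptions. The first says that the per-transmitter rate $R_k$ decreases with $k$, yet is too high for a proper subset of the transmitters to be decoded with the others treated as noise.

\begin{lemma}\label{lem:order}
Under \eqref{eq:perm}, \eqref{eq:red}, \eqref{eq:friend}, and \eqref{eq:interf},
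\begin{align*}
\frac1sI(X_{[s]};Y_k)<R_k<R_s\quad\text{for } 1\le s<k\le K.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:var}
Under \eqref{eq:third}, $\mathrm{Var}[\imath_k(X_{[s]};Y_k)]<\infty$ for $s\in[k]$.
\end{lemma}

\section{Main Result}\label{sec:main}
\subsection{An Asymptotic Achievability Result}
The following is \cite[Th.~1]{yke}, with the quantifiers behind its $O(1)$ and $o(\log n_1)$ terms written out.

\begin{theorem}\label{thm:ach}
Fix $K<\infty$, a RAC satisfying \eqref{eq:perm} and \eqref{eq:red}, a distribution $P_X$ satisfying \eqref{eq:friend}--\eqref{eq:third}, and $\epsilon_0,\dots,\epsilon_K\in(0,1)$. Let $c_0=1/(2D_{\min})$, or any positive number if $D_{\min}=\infty$. There exist constants $C_1,\dots,C_K$ and a function $\rho(n)=o(\log n)$ such that for all sufficiently large $M$, an $(M,\{(n_k,\epsilon_k)\}_{k=0}^K)$ code exists whenever $n_0<\cdots<n_K$ satisfy
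\begin{align}
k\log M\le n_kI_k-\sqrt{n_kV_k}\,Q^{-1}(\epsilon_k)-\frac12\log n_k-C_k \label{eq:main}
\end{align}
for all $k\in[K]$, and
\begin{align}
n_0\ge c_0\log n_1+\rho(n_1). \label{eq:n0}
\end{align}
The constant $C_k$, given in \eqref{eq:Ck}, depends only on $k$, $\epsilon_k$, $I_k$, $V_k$, and $T_k$; in particular, it does not depend on $K$.
\end{theorem}

The coefficient $1/(2D_{\min})$ is the smallest value of $c_0$ obtained in \cite[Sec.~VI]{yke}. The proof in \cite{yke} also takes $M$ large, and Example~\ref{ex:xor} shows that some lower bound on $M$ is necessary.

\subsection{A Non-asymptotic Achievability Result}
Theorem~\ref{thm:ach} follows from the next bound, in which decoder $\sfg_t$ reads only the first $m_t$ of its $n_t$ outputs.

\begin{theorem}\label{thm:non}
Fix a RAC satisfying \eqref{eq:perm}, a distribution $P_X$, a number of messages $M$, a constant $\theta>0$, blocklengths $n_0<\cdots<n_K$, and positive integers $m_t\le n_t$ for $t=0,\dots,K$. There is an $(M,\{(n_k,\epsilon_k)\}_{k=0}^K)$ code with
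\begin{align}
\epsilon_0\le\bbP[\Lambda(Y_0^{m_0})\le\theta] \label{eq:eps0}
\end{align}
and, for all $k\in[K]$,
\begin{subequations}\label{eq:non}
\begin{align}
\epsilon_k\le{}&\bbP\big[\imath_k(X_{[k]}^{m_k};Y_k^{m_k})\le k\log M+\log\theta\big] \label{eq:a}\\
&+\frac{k(k-1)}{2M}+\frac{(k+1)2^k}{\theta} \label{eq:b}\\
&+\sum_{s=1}^{k-1}\sum_{t=s}^k\binom ks\bbP\big[\imath_k(X_{[s]}^{m_t};Y_k^{m_t})>s\log M\big]. \label{eq:c}
\end{align}
\end{subequations}
\end{theorem}

Every information density in \eqref{eq:non} is that of the channel in operation, evaluated on codewords that were actually sent.

\section{The RAC Code and Its Performance}\label{sec:code}
\subsection{Code Design}
\noindent\textbf{Encoder Design:} Let $U=(U(1),\dots,U(M))$ be a codebook of $M$ words of length $n_K$ with i.i.d.\ $P_X$ symbols, and let $\sff(U,w)=U(w)$. For $\cT\subseteq[M]$, we write $U(\cT)$ for the codewords indexed by $\cT$, listed in increasing order of index.

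\noindent\textbf{Decoder Design:} Given the channel output $Y$, assign to each set $\cT\subseteq[M]$ of size $t\le K$ the score
\begin{align*}
\Lambda_{\cT}\triangleq\begin{cases}
\Lambda(Y^{m_0})&\text{if } t=0,\\
\exp\{\imath_t(U(\cT)^{m_t};Y^{m_t})\}&\text{if } t\ge1.
\end{cases}
\end{align*}
We say that $\cT$ \emph{passes} if $\Lambda_{\cT}>\theta M^t$. Decoder $\sfg_t$ outputs the lexicographically first set of size $t$ that passes, or $\sfe$ if there is none.

\subsection{Proof of Theorem~\ref{thm:non}}
For $k=0$, an error means that the empty set does not pass, which gives \eqref{eq:eps0}.

Let $k\ge1$. The probability that two messages coincide is at most $k(k-1)/(2M)$. Otherwise, condition on the $k$ distinct messages, and let $\cW$ be the set that they form. By \eqref{eq:perm}, for each $\cS\subseteq\cW$ of size $s$, the pair $(U(\cS)^m,Y^m)$ is distributed as $(X_{[s]}^m,Y_k^m)$. This pair is independent of the codewords outside $\cW$.

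Decoding succeeds if $\cW$ passes and no other set of size at most $k$ passes. The probability that $\cW$ does not pass is \eqref{eq:a}. Any other set of size at most $k$ meets $\cW$ in a proper subset of $\cW$. We therefore fix $\cS\subsetneq\cW$ of size $s$ and an integer $t\in[s:k]$, and we consider the sets $\cT$ with
\begin{align}
|\cT|=t,\qquad\cT\cap\cW=\cS. \label{eq:class}
\end{align}
There are at most $M^{t-s}$ of them. Define
\begin{align*}
J\triangleq\imath_k(U(\cS)^{m_t};Y^{m_t}).
\end{align*}

For a set $\cT$ satisfying \eqref{eq:class}, let $\bar\bbP$ be the distribution under which $U(\cT)^{m_t}$ has i.i.d.\ $P_X$ symbols and is independent of $Y^{m_t}\sim P_{Y_k}^{m_t}$. Since the codewords in $\cT\setminus\cS$ were not sent, the true distribution of $(U(\cT)^{m_t},Y^{m_t})$ has density $e^J$ with respect to $\bar\bbP$. Moreover, $\bar\bbE[\Lambda_{\cT}]\le1$, by \eqref{eq:mean1} if $t\ge1$ and by \eqref{eq:mean0} if $t=0$. Changing measure and applying Markov's inequality gives
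\begin{align}
&\bbP[\cT\text{ passes},\ J\le s\log M]\notag\\
&\quad=\bar\bbE\big[e^J\,1\{\Lambda_{\cT}>\theta M^t,\ J\le s\log M\}\big]\notag\\
&\quad\le M^s\,\bar\bbP[\Lambda_{\cT}>\theta M^t]\le\frac{1}{\theta M^{t-s}}. \label{eq:key}
\end{align}
The variable $J$ is the same for all $\cT$ in \eqref{eq:class}. Hence, by the union bound,
\begin{align}
\bbP[\text{some $\cT$ in \eqref{eq:class} passes}]\le\frac1\theta+\bbP[J>s\log M]. \label{eq:union}
\end{align}
The last probability is $0$ when $s=0$, since then $J=0$. Summing \eqref{eq:union} over the at most $(k+1)2^k$ pairs $(t,\cS)$ gives the remaining terms of \eqref{eq:non}. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:ach}}
Let $L=\log M$; all limits are taken as $M\to\infty$. We apply Theorem~\ref{thm:non} with $\theta=\sqrt L$. For $k\in[K]$, let $z_k=Q^{-1}(\epsilon_k)$ and $B_k=6T_k/V_k^{3/2}$, and set
\begin{align}
C_k\triangleq1+\frac12\log R_k+\frac{\sqrt{V_k}}{\phi(z_k)}\left(B_k+\frac{(k+1)2^k}{\sqrt{R_k}}\right). \label{eq:Ck}
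\end{align}
Let $m_k$ be the least positive integer that satisfies \eqref{eq:main} in place of $n_k$. Then $m_k\le n_k$ and $m_k\to\infty$. Since $m_k$ satisfies \eqref{eq:main} and $m_k-1$ does not,
\begin{align}
L/m_k\to R_k. \label{eq:ratio}
\end{align}
We bound the terms of \eqref{eq:non} in turn.
\begin{itemize}
\item \eqref{eq:a}: By the Berry-Esseen theorem \cite[Ch.~XVI.5]{feller}, for all real $x$ and all $m\geq1$,
\begin{align*}
\bbP\big[\imath_k(X_{[k]}^m;Y_k^m)\le mI_k-x\sqrt{mV_k}\big]\le Q(x)+\frac{B_k}{\sqrt m}.
\end{align*}
Let $a_k=C_k-\frac12\log R_k$. The definition of $m_k$ and \eqref{eq:ratio} give
\begin{align*}
kL+\log\theta\le m_kI_k-z_k\sqrt{m_kV_k}-a_k+o(1).
\end{align*}
Since $Q(z_k)=\epsilon_k$ and $Q'=-\phi$, term \eqref{eq:a} is at most
\begin{align*}
&Q\left(z_k+\frac{a_k+o(1)}{\sqrt{m_kV_k}}\right)+\frac{B_k}{\sqrt{m_k}}\\
&\quad=\epsilon_k-\frac1{\sqrt{m_k}}\left(\frac{a_k\phi(z_k)}{\sqrt{V_k}}-B_k+o(1)\right).
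\end{align*}

\item \eqref{eq:b}: By \eqref{eq:ratio} and $M=e^L$, this term equals
\begin{align*}
\frac1{\sqrt{m_k}}\left(\frac{(k+1)2^k}{\sqrt{R_k}}+o(1)\right).
\end{align*}

\item \eqref{eq:c}: Here $s<k$ and $t\le k$, so Lemma~\ref{lem:order} gives $I(X_{[s]};Y_k)<sR_k\le sR_t$. By \eqref{eq:ratio}, the mean of $\imath_k(X_{[s]}^{m_t};Y_k^{m_t})$ is therefore at most $(s-\delta)L$ for some constant $\delta>0$ and all large $M$. Its variance is $O(L)$ by Lemma~\ref{lem:var}. By Chebyshev's inequality, \eqref{eq:c} is $O(1/L)=o(1/\sqrt{m_k})$.
\end{itemize}
Adding these bounds and substituting \eqref{eq:Ck}, we find that the right side of \eqref{eq:non} is at most
\begin{align*}
\epsilon_k-\frac{1}{\sqrt{m_k}}\left(\frac{\phi(z_k)}{\sqrt{V_k}}+o(1)\right),
\end{align*}
which is less than $\epsilon_k$ for large $M$.

It remains to choose $m_0$, which does not appear in \eqref{eq:non}. The variable $\log\Lambda(Y_0^n)$ is the minimum of $K$ sums of i.i.d.\ terms, whose means $D(P_{Y_0}\|P_{Y_k})$ lie in $[D_{\min},\infty]$. By the law of large numbers, $\bbP[\Lambda(Y_0^n)\le e^{nD}]\to0$ as $n\to\infty$ for each $D\in(0,D_{\min})$. Thus
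\begin{align*}
N(u)\triangleq\min\{n\ge1\colon\bbP[\Lambda(Y_0^n)\le u]\le\epsilon_0\}
\end{align*}
is finite, nondecreasing in $u$, and at most $\lceil(\log u)/D\rceil$ for large $u$. Letting $D\uparrow D_{\min}$ shows that
\begin{align*}
\rho(n)\triangleq\max\big\{0,\,N\big(\sqrt{2I_1n}\big)-c_0\log n\big\}=o(\log n).
\end{align*}
Take $m_0=N(\sqrt L)$, so that the right side of \eqref{eq:eps0} is at most $\epsilon_0$. For large $M$, \eqref{eq:ratio} gives $L\le2I_1m_1\le2I_1n_1$, and so \eqref{eq:n0} gives $m_0\le N(\sqrt{2I_1n_1})\le n_0$, as required. \hfill\IEEEQED

\section{Discussion of the Main Result}\label{sec:disc}
\subsection{Comparison With the Original Proof}
Both proofs set aside an event on which the shared codewords explain the output unusually well. In \cite{yke}, that event is defined through the decoder's own density $\imath_t(X_{[s]};Y_k)$. We define it through $\imath_k(X_{[s]};Y_k)$, which is the actual log-likelihood ratio between the dependent and independent cases. This choice removes the following parts of the original argument.
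\begin{itemize}
\item \emph{Mismatched moments.} The proof in \cite{yke} needs a lemma bounding the mean of $\imath_t(X_{[s]};Y_k)$, an assumption bounding its variance, and, for two of its error terms, a separate argument for channels on which this density can be $-\infty$. All of these are replaced by \eqref{eq:mean1}.

\item \emph{Separate error types.} In \cite{yke}, early decoding of a correct sublist has its own error term, and lists with false messages are divided into three further cases. These cases use conditional information densities and a family of slack parameters, and one of them uses the refined large deviations bound \cite[Lemma~47]{ppv}. Here \eqref{eq:key} treats every case, with the single parameter $\theta$.

\item \emph{Composite hypothesis testing.} The silence test in \cite[Lemma~5]{yke} is justified through Hoeffding's theorem or the Dvoretzky-Kiefer-Wolfowitz inequality. Here a false declaration of silence is the case $t=0$ of \eqref{eq:key}.
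\end{itemize}
In addition, the proof of \cite[Lemma~3]{yke} applies friendliness to $I(X_{[s]};Y_k|X_{[t+1:k]})$ for all $s\le t$, while \eqref{eq:friend} covers only $s=t$. Our proof uses \eqref{eq:friend} only as stated.

We do not claim that Theorem~\ref{thm:non} is numerically tighter than \cite[Th.~2]{yke}, and we do not revisit the refinements in \cite[Secs.~V and~VI]{yke}, which go beyond the main theorem.

\subsection{An Example RAC}
\begin{example}\label{ex:xor}
Let $K=2$, and let $Y_k$ be the modulo-2 sum of the $k$ binary inputs and an independent Bernoulli$(b)$ noise, where $0<b<\frac12$. This is a case of \cite[Example~2]{yke}. With equiprobable inputs, all assumptions of Theorem~\ref{thm:ach} hold.

Here $P_{Y_1}=P_{Y_2}$, so a test that ignores the codebook cannot tell one transmitter from two. Also, when two active transmitters choose the same message, their codewords cancel, and the output is distributed as in silence. Every code therefore has $\epsilon_2\ge(1-\epsilon_0)/M$, whatever its blocklengths, so Theorem~\ref{thm:ach} cannot hold for all $M$.
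\end{example}

\section{Conclusion}\label{sec:conc}
At the rates of Theorem~\ref{thm:ach}, a proper subset of $s$ transmitted codewords has information density at most $s\log M$ with high probability. On that event, all incorrect lists of a given size that share exactly this subset with the transmitted list pass with total probability at most $1/\theta$, whichever number of transmitters the decoder is testing. The second-order behavior of the RAC code is then determined by the probability that the transmitted list itself fails to pass.

\appendices
\section{Proofs of Lemmas \ref{lem:order} and \ref{lem:var}}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:order}]
For $i\in[k]$, independence of the inputs and \eqref{eq:perm} give
\begin{align*}
d_i\triangleq I(X_i;Y_k|X_{[i-1]})=I(X_k;Y_k,X_{[i-1]}).
\end{align*}
The last expression is nondecreasing in $i$, and by \eqref{eq:perm} and \eqref{eq:interf}, $d_2-d_1=I(X_1;X_2|Y_k)>0$. By the chain rule, $d_1,\dots,d_k$ have average $R_k$. Since the sequence is nondecreasing and not constant, its first $s<k$ terms have average below $R_k$, and its last $s$ terms have average above $R_k$. The first $s$ terms sum to $I(X_{[s]};Y_k)$. By \eqref{eq:perm}, the last $s$ terms sum to $I(X_{[s]};Y_k|X_{[s+1:k]})$, which is at most $I_s$ by \eqref{eq:red} and \eqref{eq:friend}.
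\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:var}]
Let $A=\imath_k(X_{[s]};Y_k)$ and $B=\imath_k(X_{[k]};Y_k)$. Changing measure to $P_X^k\times P_{Y_k}$ gives $\bbE[e^{-A}]\le1$ and $\bbE[e^{A-B}]\le1$. The positive parts $(-A)^+$ and $(A-B)^+$ therefore have exponential tails. Since $|A|\le(-A)^++(A-B)^++|B|$ and $\bbE[B^2]<\infty$, we have $\bbE[A^2]<\infty$.
\end{IEEEproof}

\end{document}
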